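\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1}]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lz}{(\!(z)\!)}
\newcommand{\pz}{[\![z]\!]}
\let\phi\varphi
\let\tilde\widetilde
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SWitt}{SWitt}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
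\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[The symmetry group of Schwarz's super Mumford form]{The full symmetry group of Schwarz's extended super Mumford form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maxwell and Voronov proved that Schwarz's extended super Mumford form, defined on a locus in the algebraic super Sato Grassmannian, is invariant under the super Heisenberg and Neveu-Schwarz groups. We observe that this locus misses almost every pointed super Riemann surface of genus at least two, and we continue the form to a larger locus containing all smooth proper supercurves of dimension $1|1$. The continued form is invariant under the super Heisenberg group and under all automorphisms of the formal punctured superdisk. These generate the entire group of linear symmetries of either locus. Over noetherian bases, the form is the only section of its line bundle, up to one constant for each virtual dimension. It extends to no subsuperscheme of the Grassmannian containing Schwarz's locus.
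\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

On the moduli space of super Riemann surfaces, the line bundle $\lambda_{3/2}\otimes\lambda_{1/2}^{-5}$ has a canonical nowhere vanishing section $\mu$. This is the super Mumford form of Voronov \cite{Vo} and Deligne \cite{De}, from which the superstring measure is built. Schwarz \cite{Sch} proposed to treat all genera at once by expressing $\mu$ through tau functions on the super Sato Grassmannian $\Gr$. His formula
\begin{equation}\label{schwarz}
M(L)=\frac{\tau_L(g^3)}{\tau_L(g)^3}
\end{equation}
makes sense on the locus $\UU$ of planes $L$ such that $gL=L^\perp$ for some $g$ in the super Heisenberg group $\Gamma$.

Maxwell and Voronov \cite{MV} developed this formula in the algebraic setting of formal Laurent series. Their main result is that $M$ is invariant under $\Gamma$ and under the Neveu-Schwarz group \cite[Proposition 14.5 and Theorem 14.6]{MV}. The Neveu-Schwarz symmetry of $\mu$ itself had been studied by Manin \cite{Man} and Maxwell \cite{Max}. A different, local extension of $\mu$ along Neveu-Schwarz orbits is constructed in \cite{MV2}.

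In the algebraic setting, however, $\UU$ is too small to be a universal moduli space. A pointed super Riemann surface $(X,P)$ gives a point of $\UU$ only if its dualizing sheaf is trivial on $X\setminus P$. This always holds analytically, which is Schwarz's setting, but algebraically it holds for at most finitely many $P$ when the genus is at least two. Thus \cite[Proposition 13.3]{MV}, which places the whole moduli space in $\UU$, needs a correction; see Proposition \ref{small}.

We replace the element $g$ by an invertible ideal. Let $\VV$ be the locus of planes $L$ for which, locally on the base, there are $g_1,\dots,g_n\in\Gamma$ and even Laurent series $h_1,\dots,h_n$ with
\begin{equation}\label{locus}
g_iL\subset L^\perp,\qquad h_iL^\perp\subset L,\qquad \sum_i g_ih_i=1.
\end{equation}
Schwarz's condition is the case $n=1$. Let $G=\Gamma\rtimes\Aut$, where $\Aut$ is the group of all automorphisms of the formal punctured superdisk, superconformal or not. We prove the following.
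\begin{enumerate}
\item Schwarz's form has a canonical nowhere vanishing extension to $\VV$, and this extension is $G$-invariant (Theorem \ref{main}).
\item The locus $\VV$ contains the Krichever points of all smooth proper $1|1$ supercurves, and $M$ restricts to $\mu$ on the whole moduli space of super Riemann surfaces (Proposition \ref{large} and Theorem \ref{mumford}).
\item The group cannot be enlarged. Every continuous linear automorphism preserving $\UU$ or $\VV$ belongs to $G$ (Theorem \ref{maximal}).
\item In each virtual dimension, every global section of the line bundle of $M$, over $\UU$ or over $\VV$, is a constant multiple of $M$ on all families with noetherian base. No invariance is assumed (Theorem \ref{unique}).
\item The form does not extend to $\Gr$, nor to any locally closed subsuperscheme containing $\UU$ (Theorem \ref{noext}).
\end{enumerate}
The theorem of Maxwell and Voronov is the restriction of (1) to $\UU$ and to superconformal automorphisms. We do not claim that $\VV$ is the largest subfunctor of $\Gr$ to which $M$ extends.

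Several ideas come from earlier work. The group $\Aut$ is an $N=2$ superconformal group. This identification, and the idea of a hidden $N=2$ symmetry in superstring theory, are due to Dolgikh, Rosly and Schwarz \cite{DRS}. Our construction of $M$ follows Voronov's construction of $\mu$, which rests on the fact that the Berezinian of a line bundle restricted to a divisor does not depend on the line bundle; see \cite{Vo} and \cite[\S9]{FKP}. We prove a version of this fact for arbitrary points of $\Gr$, using traces in the manner of Tate \cite{Ta}.

\subsection*{Conventions}
The letter $R$ denotes a supercommutative $\CC$-algebra. Spaces and groups are functors of $R$, and \emph{locally} means Zariski locally on $\Spec R$. A section of a line bundle over a functor assigns to each $R$-point an element of the fiber, compatibly with base change. Submodules are graded, and operators are even unless we say otherwise. A \emph{vector bundle} is a finitely generated projective module. We disregard the parity of Berezinian lines, which cancels in \eqref{schwarz}, and we fix signs in \S\ref{sec:ber}.

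\section{The formal punctured superdisk}

Put
\[
A_R=R\lz[\zeta],\qquad A_R^+=R\pz[\zeta],\qquad A_R^-=z^{-1}R[z^{-1}][\zeta],
\]
with $\zeta$ odd and with the $z$-adic topology. We drop the subscript when $R$ is understood.

\begin{definition}
The \emph{super Heisenberg group} $\Gamma(R)$ is the group of even units of $A_R$. Let $\GL(R)$ be the group of $R$-linear homeomorphisms of $A_R$, and let $\Aut(R)$ be its subgroup of algebra automorphisms. The subgroup
\[
G=\Gamma\rtimes\Aut\subset\GL
\]
consists of the operators $\chi=f\phi\colon v\mapsto f\cdot\phi(v)$ with $f\in\Gamma$ and $\phi\in\Aut$.
\end{definition}

An even series $a(z)+b(z)\zeta$ lies in $\Gamma$ if and only if, locally, some coefficient of $a$ is invertible and all lower ones are nilpotent \cite[Corollary 4.7]{AMP}. The index of that coefficient is the \emph{order} of the series. It follows that, near a given point of $\Spec R$, a general $\CC$-linear combination of finitely many elements of $\Gamma$ lies in $\Gamma$.

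Write $\oint(a+b\zeta)=\res b$. The pairing $\oint uv$ identifies $A$ with its continuous dual. Hence for $\phi\in\Aut$ there is a unique even series $J_\phi$ such that
\[
\oint J_\phi\,\phi(v)=\oint v\qquad\text{for all }v\in A.
\]
Uniqueness gives $J_{\phi\psi}=J_\phi\,\phi(J_\psi)$, so $J_\phi\in\Gamma$. This is the factor by which $\phi$ transforms $[dz|d\zeta]$. For $\chi=f\phi$ and $k\in\ZZ$, put
\begin{equation}\label{chik}
u_\chi=f^{-2}J_\phi,\qquad \chi_k=fu_\chi^k\,\phi\in G.
\end{equation}
Since $u_{\chi\chi'}=u_\chi\,\phi(u_{\chi'})$, each map $\chi\mapsto\chi_k$ is a homomorphism.

\begin{rem}
In \cite{MV} there is one space $H_{j/2}=A\,[dz|d\zeta]^{\otimes j}$ for each $j$. We identify all the spaces $\Pi^jH_{j/2}$ with $A$. The graded Heisenberg group of \cite{MV} then acts through $\Gamma$, and an element $\phi$ of the superconformal group $\SWitt\subset\Aut$ acts on $H_{j/2}$ as $J_\phi^j\phi\in G$. So our statements cover every $j$.
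\end{rem}

\section{The Grassmannian and its duality}

We use the following form of \cite[Definition 5.2]{MV} for affine bases.

\begin{definition}
The set $\Gr(R)$ consists of the submodules $L\subset A_R$ such that, for large $N$, one has $L\cap z^NA^+=0$ and $A/(L+z^NA^+)$ is a vector bundle.
\end{definition}

For large $N$ we then have $L+z^{-N}A^+=A$, and $L\cap z^{-N}A^+$ is a vector bundle. The \emph{virtual dimension} of $L$ is $\rk(L\cap z^{-N}A^+)-(N|N)$. If $L\subset L'$ are points of $\Gr(R)$, then $L'/L$ is the kernel of a surjection of vector bundles, so it is a vector bundle. The base change of $L$ to an $R$-algebra $R'$ is the $R'$-span of its image in $A_{R'}$.

\begin{lemma}\label{projector}
A submodule $L\subset A$ lies in $\Gr(R)$ if and only if it is the image of a projector $\pi$ with $z^NA^+\subset\ker\pi\subset z^{-N}A^+$ for some $N$.
\end{lemma}

\begin{proof}
A point of $\Gr(R)$ is a direct summand of $A/z^NA^+$ with a finitely generated complement. Take the preimage of this complement as $\ker\pi$, and enlarge $N$. Conversely, given $\pi$, the module $A/(L+z^NA^+)\cong\ker\pi/z^NA^+$ is a direct summand of $z^{-N}A^+/z^NA^+$.
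\end{proof}

We call such projectors \emph{admissible}. They are permuted by $\GL$, which therefore acts on $\Gr$. The annihilator $L^\perp$ of $L$ under $\oint uv$ is again a point of $\Gr$, and its formation commutes with base change \cite[\S12]{MV}. The definition of $J_\phi$ gives
\begin{equation}\label{perp}
(\chi L)^\perp=\chi_1(L^\perp),\qquad\chi\in G.
\end{equation}

For a point $W\subset\CC\lz$ of the classical Sato Grassmannian, we write $W^\circ$ for its annihilator under $\res(uv)$. The $\CC$-points of $\Gr$ are the sums $W\oplus\zeta W'$, and $(W\oplus\zeta W')^\perp=W'^\circ\oplus\zeta W^\circ$.

\section{Lattices and the Berezinian line bundle}\label{sec:ber}

For a vector bundle $V$, the line $\Ber V$ is locally generated by symbols $[v_1,\dots,v_m]$ of ordered homogeneous bases. An automorphism multiplies a symbol by its Berezinian. Our sign convention is that symbols are alternating in all their entries, whatever the parities. Concatenation gives an associative product $\Ber V\otimes\Ber(V'/V)\to\Ber V'$ for a subbundle $V\subset V'$. In a direct sum, a symbol of even length commutes with every symbol. This applies in particular to bundles of rank $d|d$.

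A \emph{lattice} is a submodule $\Lambda=fA^+$ with $f\in\Gamma(R)$. Then $A/\Lambda$ is a free $R[\zeta]$-module with an even basis. For lattices $\Lambda\subset\Lambda'$, the quotient $\Lambda'/\Lambda$ is a finitely generated direct summand of $A/\Lambda$ over $R[\zeta]$. So it locally has an even $R[\zeta]$-basis $q_1,\dots,q_d$. Put
\[
\ee(\Lambda'/\Lambda)=[q_1,\zeta q_1,\dots,q_d,\zeta q_d]\in\Ber(\Lambda'/\Lambda).
\]
Written over $R$, an $R[\zeta]$-linear change of basis is block triangular with equal diagonal blocks, so it has Berezinian $1$. Thus $\ee$ is well defined. It is multiplicative in chains of lattices and is preserved by multiplication by elements of $\Gamma$.

If $L\in\Gr(R)$ and $L+\Lambda=A$, then $L\cap\Lambda$ is a vector bundle and $(L\cap\Lambda')/(L\cap\Lambda)=\Lambda'/\Lambda$.

\begin{definition}
The \emph{Berezinian line} of $L$ is
\[
\BB(L)=\varinjlim_{L+\Lambda=A}\Ber(L\cap\Lambda),
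\]
with transition isomorphisms $b\mapsto b\cdot\ee(\Lambda'/\Lambda)$.
\end{definition}

For large $\Lambda$, the complex $L\oplus A^+\to A$ is quasi-isomorphic to $L\cap\Lambda\to\Lambda/A^+$. Hence $\BB(L)$ is the Berezinian of this complex, and $\BB$ is the bundle $\Ber_{j/2}^{(-1)^j}$ of \cite[\S7]{MV}.

For $L\subset L'$ and large $\Lambda$ we have $(L'\cap\Lambda)/(L\cap\Lambda)=L'/L$. Since $\ee$ has even length, concatenation is compatible with the transition maps and gives an associative product
\begin{equation}\label{product}
\BB(L)\otimes\Ber(L'/L)\xrightarrow{\ \sim\ }\BB(L'),\qquad b\otimes p\mapsto b\cdot p.
\end{equation}

\section{Actions on the Berezinian line bundle}

Multiplication by $f\in\Gamma$ permutes lattices and preserves $\ee$. It therefore induces isomorphisms
\[
f_*\colon\BB(L)\to\BB(fL),\qquad (ff')_*=f_*f'_*,
\]
compatible with \eqref{product}. \emph{Schwarz's tau function} is
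\[
\tau_L(f)=(f_*)^{-1}\in\BB(fL)^{-1}\otimes\BB(L).
\]
This is the tau function of \cite[Definition 11.1]{MV}. Indeed, for $f$ of order zero, the lift in \cite[\S9.1]{MV} identifies $f^{-1}A^+$ with $A^+$ by projection along $A^-$, and this projection is $R[\zeta]$-linear, so it preserves $\ee$. For powers of $z$ the two lifts agree up to the choice of sign convention.

Now let $\phi\in\Aut(R)$. For lattices with $\phi\Lambda\subset\Lambda'$, the quotient $\Lambda'/\phi\Lambda$ is a vector bundle, because it is finitely generated and both $A/\phi\Lambda$ and $A/\Lambda'$ are free.

\begin{definition}
A \emph{lift} of $\phi$ is a system of generators $\eta_{\Lambda,\Lambda'}\in\Ber(\Lambda'/\phi\Lambda)$ such that
\[
\eta_{\Lambda_1,\Lambda_1'}=\phi\big(\ee(\Lambda/\Lambda_1)\big)\cdot\eta_{\Lambda,\Lambda'}\cdot\ee(\Lambda_1'/\Lambda')
\qquad\text{for }\Lambda_1\subset\Lambda,\ \Lambda'\subset\Lambda_1'.
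\]
It defines, for all $L$ at once, isomorphisms
\[
\tilde\phi\colon\BB(L)\to\BB(\phi L),\qquad \tilde\phi(b)=\phi(b)\cdot\eta_{\Lambda,\Lambda'}\quad\text{for }b\in\Ber(L\cap\Lambda).
\]
\end{definition}

Lifts of superconformal automorphisms form the Neveu-Schwarz central extension of $\SWitt$.

\begin{lemma}\label{lifts}
\begin{enumerate}
\item Lifts exist locally, and two lifts of $\phi$ differ by an even unit of $R$. A composition of lifts is a lift.
\item If $L'/L$ has rank $d|d$, then $\tilde\phi(b\cdot p)=\tilde\phi(b)\cdot\phi(p)$ in \eqref{product}.
\item For $s\in\Gamma(R)$ there is a unit $c_\phi(s)\in R$, independent of $L$ and multiplicative in $s$, such that $\tilde\phi\,s_*=c_\phi(s)\,\phi(s)_*\,\tilde\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(\Lambda,\Lambda')$ form a directed set, so a lift amounts to a generator of a single line $\Ber(\Lambda'/\phi\Lambda)$. If $\eta$ and $\eta'$ lift $\phi$ and $\phi'$, the products $\phi(\eta')\cdot\eta$ lift $\phi\phi'$. This proves (1). Part (2) holds because $\phi(p)$ has even length and so commutes with $\eta$.

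For (3), the generators $\phi(s)\eta_{\Lambda,\Lambda'}$, indexed by the pairs $(s\Lambda,\phi(s)\Lambda')$, form another lift of $\phi$, since multiplication preserves $\ee$. This lift acts as $\phi(s)_*\tilde\phi s_*^{-1}$, so (1) gives $c_\phi(s)$. Multiplicativity follows from $(ss')_*=s_*s'_*$.
\end{proof}

Let $G$ act on $\Gr\times\Gr$ by $\chi(L,L')=(\chi L,\chi_3L')$, and consider the line bundle
\[
\MM(L,L')=\BB(L')^{-1}\otimes\BB(L^\perp)^3\otimes\BB(L)^{-2}.
\]
Under the duality $\BB(L^\perp)=\BB(L)^{-1}$ of \cite[Remark 12.4]{MV}, this is $\Ber_{3/2}(L')\otimes\Ber_{0/2}(L)^{-5}$ when $j=0$. Given $\chi=f\phi$ and a lift of $\phi$, put $\tilde\chi_k=(fu_\chi^k)_*\tilde\phi$. By \eqref{perp}, the maps $\tilde\chi_3$, $\tilde\chi_1$, $\tilde\chi_0$ act on the three factors of $\MM$.

\begin{prop}\label{linearization}
The resulting map on $\MM$ does not depend on the lift, and these maps define an action of $G$ on $\MM$.
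\end{prop}

\begin{proof}
Multiplying each $\tilde\chi_k$ by $ab^k$, for units $a,b\in R$, multiplies the map on $\MM$ by $(ab^3)^{-1}(ab)^3a^{-2}=1$. A change of lift has this form with $b=1$, so the locally defined maps glue. By Lemma \ref{lifts}, if we lift $\phi\phi'$ by $\tilde\phi\tilde\phi'$, then $\tilde\chi_k\tilde\chi'_k$ differs from $\tilde{(\chi\chi')}_k$ by $c_\phi(f')c_\phi(u_{\chi'})^k$. This factor has the same form.
\end{proof}

\section{Twisting by invertible ideals}

For $L\in\Gr(R)$, let $O_L$ be the commutative ring of even series $u$ with $uL\subset L$.

\begin{definition}
A \emph{twist} of $L$ is an $O_L$-module $I=\sum_{i=1}^n g_iO_L$, with $g_i\in\Gamma(R)$, for which there are even $h_i\in A$ satisfying $h_ig_j\in O_L$ for all $i,j$ and $\sum g_ih_i=1$.
\end{definition}

If $\pi$ is an admissible projector onto $L$, then
\[
\pi_I=\sum_i g_i\pi h_i
\]
is an admissible projector onto $IL$. Indeed, it takes values in $IL$, it is the identity there because $h_iIL\subset L$, and it kills some $z^NA^+$. Also $1-\pi_I=\sum g_i(1-\pi)h_i$ takes values in some $z^{-N}A^+$. So $IL\in\Gr(R)$ by Lemma \ref{projector}. Since $L=\sum h_iIL$, we have $O_{IL}=O_L$, and $I$ is a twist of $IL$ as well. We write
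\[
L_k=I^kL,\qquad k\ge0.
\]
These planes commute with base change, where the new twist is generated by the images of the $g_i$.

Fix $s\in I\cap\Gamma(R)$ and put $Q_k=L_{k+1}/sL_k$. These vector bundles are $O_L$-modules. They play the role of line bundles restricted to the divisor of $s$.

\begin{lemma}\label{trace}
For every $u\in O_L$ we have $\str(u\,|\,Q_k)=0$. Consequently $Q_k$ locally has rank $d|d$, and $\Ber(u\,|\,Q_k)=1$ whenever $u$ acts invertibly on $Q_k$.
\end{lemma}

\begin{proof}
We may take $k=0$. Call an operator $F$ on $A$ \emph{finite} if, for some $N$, it kills $z^NA^+$ and takes values in $z^{-N}A^+$. Its supertrace on $z^{-N}A^+/z^NA^+$ is independent of large $N$ and is denoted by $\str F$. We need two properties. First, $\str(aF)=\str(Fa)$ for even $a\in A$, since in the monomial basis both sides are the same finite sum. Second, a finite $R[\zeta]$-linear operator has supertrace zero, since its two diagonal blocks are equal.

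Consider the finite operator
\[
F=(\pi_I-s\pi s^{-1})\,u.
\]
It takes values in $L_1$, kills $sL$, and induces $u$ on $L_1/sL$. For large $N$ we can compute its supertrace on the vector bundle $L_1\cap z^{-N}A^+$, through which it factors. The quotient of this bundle by $sL\cap z^{-N}A^+$ is $Q_0$. Hence $\str F=\str(u\,|\,Q_0)$.

Let $\pi_-$ be the projector onto $A^-$ along $A^+$. Then $F_0=\pi-\pi_-$ is finite, and
\[
F=\Big(\sum g_iF_0h_i-sF_0s^{-1}\Big)u+\Big(\sum g_i\pi_-h_i-s\pi_-s^{-1}\Big)u.
\]
The first summand is finite, with supertrace $\str\big(F_0u(\sum h_ig_i-1)\big)=0$. The second is then finite too, and it is $R[\zeta]$-linear. So $\str F=0$.

The case $u=1$ gives the rank. Suppose that $u$ is invertible on $Q_0$. All powers of $u-1$ have supertrace zero, so $\Ber(1+x(u-1))=1$ in $R[\![x]\!]$. In a local basis, the left side lies in the subring $R[x][\Delta^{-1}]$, where $\Delta(x)$ is the determinant of the odd-odd block of $1+x(u-1)$. Since $\Delta(1)$ is invertible, we may set $x=1$.
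\end{proof}

\begin{lemma}\label{localiso}
Near any point of $\Spec R$, multiplication by a general $\CC$-linear combination $t$ of the $g_i$ is an isomorphism $Q_k\to Q_{k+1}$. Any two elements of $I$ that induce isomorphisms $Q_k\to Q_{k+1}$ induce the same map on Berezinians.
\end{lemma}

\begin{proof}
Triangularize the commuting operators $h_ig_j$ on the geometric fiber of $Q_k\oplus Q_{k+1}$ at the point. For each joint eigenvalue $\lambda$, the matrix $\big(\lambda(h_ig_j)\big)$ has trace $1$, so it is nonzero. Hence, for general $\CC$-linear combinations $t$ of the $g_j$ and $h$ of the $h_i$, all eigenvalues of $ht$ are nonzero. Near the point, both compositions of $t\colon Q_k\to Q_{k+1}$ and $h\colon Q_{k+1}\to Q_k$ are then invertible, so $t$ and $h$ are isomorphisms. If $t'\in I$ also induces an isomorphism, Lemma \ref{trace} gives $\Ber(ht')=1=\Ber(ht)$. So $t$ and $t'$ agree on Berezinians.
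\end{proof}

A local generator $p$ of $\Ber Q_k$ gives an isomorphism
\[
\delta_{s,p}\colon\BB(L_k)\to\BB(L_{k+1}),\qquad b\mapsto s_*b\cdot p.
\]

\begin{prop}\label{theta}
There is an isomorphism
\[
\Theta\colon\Hom\big(\BB(L_k),\BB(L_{k+1})\big)\to\Hom\big(\BB(L_{k+1}),\BB(L_{k+2})\big)
\]
such that $\Theta(\delta_{s,p})=\delta_{s,tp}$ for all local choices of $s$, $p$, and $t\in I$ inducing an isomorphism $Q_k\to Q_{k+1}$. It commutes with base change.
\end{prop}

\begin{proof}
Take $k=0$. For fixed $s$, the formula defines an isomorphism $\Theta_s$ by Lemma \ref{localiso}, and $\Theta_s$ commutes with base change. We must show that it is independent of $s$. Given $s$ and $s'$, a general combination $t$ of the $g_i$ locally lies in $\Gamma$ and satisfies Lemma \ref{localiso} for both. So it suffices to prove $\Theta_s=\Theta_t$ for such a $t$.

The condition on $t$ says that $L_2=sL_1+tL_1$ and $sL_1\cap tL_1=stL_0$. It is symmetric in $s$ and $t$, and it gives
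\[
L_2/stL_0=(sL_1/stL_0)\oplus(tL_1/stL_0).
\]
Choose generators $p$ of $\Ber(L_1/sL_0)$ and $q$ of $\Ber(L_1/tL_0)$ with $\delta_{s,p}=\delta_{t,q}$, and call this map $\delta$. For $b\in\BB(L_0)$,
\begin{align*}
\Theta_s(\delta)(\delta b)&=\delta_{s,tp}(t_*b\cdot q)=(st)_*b\cdot sq\cdot tp,\\
\Theta_t(\delta)(\delta b)&=\delta_{t,sq}(s_*b\cdot p)=(st)_*b\cdot tp\cdot sq.
\end{align*}
The symbols $sq$ and $tp$ have even length by Lemma \ref{trace}, so they commute.
\end{proof}

\section{Schwarz's locus and its enlargement}\label{sec:locus}

\begin{definition}
\emph{Schwarz's locus} $\UU(R)$ consists of the $L\in\Gr(R)$ with $L^\perp=gL$ for some $g\in\Gamma(R)$. The \emph{enlarged locus} $\VV(R)$ consists of the $L\in\Gr(R)$ such that, locally, $L^\perp=IL$ for a twist $I$ of $L$.
\end{definition}

The second condition is equivalent to \eqref{locus}. The twist is determined by $L$: it is the set of all even $g$ with $gL\subset L^\perp$, because any such $g$ equals $\sum g_i(h_ig)$. So the planes $L_k=I^kL$ glue and depend only on $L\in\VV(R)$. We have $L_1=L^\perp$, and $L_k=g^kL$ on $\UU$.

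\begin{prop}\label{stable}
The group $G$ preserves $\UU$ and $\VV$. If $L\in\VV$ has twist $I$ and $\chi=f\phi$, then $\chi L$ has twist $u_\chi\phi(I)$, and $(\chi L)_k=\chi_kL_k$.
\end{prop}

\begin{proof}
We have $O_{\chi L}=\phi(O_L)$, so $u_\chi\phi(I)$ is a twist of $\chi L$. It is principal if $I$ is. Moreover $(u_\chi\phi(I))^k\chi L=\chi_kL_k$ by \eqref{chik}. For $k=1$ this is $(\chi L)^\perp$ by \eqref{perp}.
\end{proof}

Let $X\to\Spec R$ be smooth and proper of relative dimension $1|1$, with connected fibers. Fix a section and formal coordinates $z|\zeta$ along it, and let $P$ be the divisor $z=0$. Let $\FF$ be an even line bundle on $X$, trivialized on the formal neighborhood of $P$. The \emph{Krichever point} of these data is
\[
L=H^0(X\setminus P,\FF)\in\Gr(R).
\]
Put $\EE=\Pi\omega_{X/R}$, trivialized near $P$ by $[dz|d\zeta]$. Serre duality gives
\[
L^\perp=H^0(X\setminus P,\EE\otimes\FF^{-1});
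\]
see \cite[Lemma 13.4]{MV}, and \cite{BR} for duality on general supercurves. The $j$th Krichever map of \cite{MV} is the case $\FF=\EE^j$.

\begin{prop}\label{small}
Let $X$ be a super Riemann surface over $\CC$, with underlying curve $C$ of genus $\mathsf g\ge2$ and theta characteristic $\theta$. If its $j$th Krichever point lies in $\UU$, then
\[
\theta^{2j-1}\cong\OO_C\big((2j-1)(\mathsf g-1)P\big).
\]
This holds for at most finitely many $P\in C$.
\end{prop}

\begin{proof}
The even parts of $L$ and $L^\perp$ are $H^0(C\setminus P,\theta^j)$ and $H^0(C\setminus P,\theta^{1-j})$. If $gL=L^\perp$ with $g\in\Gamma(\CC)=\CC\lz^\times$, these are isomorphic modules over $H^0(C\setminus P,\OO_C)$. So $\theta^{2j-1}$ is algebraically trivial on $C\setminus P$, and comparing degrees gives the formula. Finiteness holds because the Abel-Jacobi map is injective and multiplication by $(2j-1)(\mathsf g-1)$ on the Jacobian has finite kernel.
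\end{proof}

The proof of \cite[Proposition 13.3]{MV} uses the vanishing of $\Pic(X\setminus P)$, and this is the step that fails for algebraic line bundles. The statement becomes true with $\VV$ in place of $\UU$.

\begin{prop}\label{large}
Every Krichever point lies in $\VV(R)$. Its planes are $L_k=H^0(X\setminus P,\FF^{1-2k}\otimes\EE^k)$.
\end{prop}

\begin{proof}
Put $\mathcal N=\EE\otimes\FF^{-2}$. Since $X\setminus P$ is affine, there are even sections $g_i$ of $\mathcal N$ and $h_i$ of $\mathcal N^{-1}$ over it with $\sum g_ih_i=1$. Since $H^0(X\setminus P,\mathcal N)$ is a point of $\Gr$, it contains an even series $s\in z^{-m}+z^{1-m}A^+$ for every large $m$. Choose $m$ larger than the pole orders of the $g_i$. Then $s$ and all $g_i+s$ lie in $\Gamma$, and
\[
\sum(g_i+s)h_i+s\Big(-\sum h_i\Big)=1.
\]
This verifies \eqref{locus}. These sections generate $\mathcal N$ on $X\setminus P$, which gives the formula for $L_k$.
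\end{proof}

\section{The extended form and its invariance}

We pull $\MM$ back to $\VV$ along $L\mapsto(L,L_3)$ and keep the same notation. By Propositions \ref{linearization} and \ref{stable}, it is a $G$-equivariant line bundle on $\VV$.

\begin{definition}
For $L\in\VV(R)$, choose locally an isomorphism $\delta_0\colon\BB(L_0)\to\BB(L_1)$, and put $\delta_1=\Theta(\delta_0)$ and $\delta_2=\Theta(\delta_1)$. The \emph{extended super Mumford form} is
\[
M(L)=\delta_0^{2}\otimes\delta_1^{-1}\otimes\delta_2^{-1}\in\BB(L_3)^{-1}\otimes\BB(L_1)^3\otimes\BB(L_0)^{-2}.
\]
\end{definition}

\begin{theorem}\label{main}
The form $M$ is a nowhere vanishing section of $\MM$ over $\VV$. It restricts to Schwarz's form \eqref{schwarz} on $\UU$, and it is invariant under $G=\Gamma\rtimes\Aut$:
\[
\chi\big(M(L)\big)=M(\chi L)\qquad\text{for all $R$, all }\chi\in G(R),\text{ and all }L\in\VV(R).
\]
\end{theorem}

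\begin{proof}
Rescaling $\delta_0$ rescales $\delta_1$ and $\delta_2$ by the same unit and leaves $M(L)$ unchanged. So the local definitions glue to a generator, which commutes with base change by Proposition \ref{theta}.

If $L^\perp=gL$, take $s=t=g$. Then all $Q_k$ vanish, and we may take $\delta_k=g_*=\tau_{g^kL}(g)^{-1}$. Hence
\[
M(L)=\frac{\tau_{gL}(g)\,\tau_{g^2L}(g)}{\tau_L(g)^2}=\frac{\tau_L(g^3)}{\tau_L(g)^3}.
\]

Invariance is a local statement. Choose a lift of $\phi$, and choose $s,t,p$ so that we may take $\delta_k=\delta_{s,t^kp}$ for $k=0,1,2$. By Proposition \ref{stable}, the elements
\[
s'=u_\chi\phi(s),\qquad t'=u_\chi\phi(t),\qquad p'=\chi_1(p)
\]
are choices of the same kind for $\chi L$, and $\chi_{k+1}(t^kp)=t'^kp'$. Thus $M(\chi L)$ is computed from $\delta'_k=\delta_{s',t'^kp'}$. For $b\in\BB(L_k)$, Lemmas \ref{lifts} and \ref{trace} give
\begin{align*}
\tilde\chi_{k+1}(\delta_kb)&=(fu_\chi^{k+1})_*\tilde\phi\,s_*b\cdot\chi_{k+1}(t^kp)\\
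&=c_\phi(s)\,s'_*\tilde\chi_kb\cdot t'^kp'
=c_\phi(s)\,\delta_k'(\tilde\chi_kb).
\end{align*}
So $\chi$ carries $\delta_k$ to $c_\phi(s)\delta'_k$, with a factor independent of $k$. It therefore carries $M(L)$ to $c_\phi(s)^{2-1-1}M(\chi L)=M(\chi L)$.
\end{proof}

\section{Comparison with the super Mumford form}

\begin{theorem}\label{mumford}
Let $X\to\Spec R$ be any smooth proper family of super Riemann surfaces with a marked point and formal coordinates, and let $L=H^0(X\setminus P,\OO_X)$. Then $M(L)=\mu$, when the sign convention of \S\ref{sec:ber} is used for both forms.
\end{theorem}

\begin{proof}
We recall the construction of $\mu$ from \cite{Vo}, in the version for rational sections given in \cite[Theorem 15.2]{MV}. Write $B(-)$ for the Berezinian of cohomology. Take a section $s\in z^{-m}+z^{1-m}A^+$ of $\EE$ as in Proposition \ref{large}. Its divisor is $D-mP$, with $D$ effective and disjoint from $P$. The sequences
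\begin{gather*}
0\to\EE^k(-mP)\to\EE^k\to\EE^k|_{mP}\to0,\\
0\to\EE^k(-mP)\xrightarrow{\ s\ }\EE^{k+1}\to\EE^{k+1}|_D\to0
\end{gather*}
give isomorphisms
\[
B_k(s)\colon B(\EE^k)\otimes B(\EE^k|_{mP})^{-1}\otimes B(\EE^{k+1}|_D)\to B(\EE^{k+1}).
\]
The factors supported on $mP$ and on $D$ are identified for different $k$ by local isomorphisms of the line bundles. Then $\mu=B_0(s)^2/\big(B_1(s)B_2(s)\big)$.

By Proposition \ref{large}, the cohomology of $\EE^k$ is computed by $L_k\oplus A^+\to A$, and that of $\EE^k(-mP)$ by $L_k\oplus z^mA^+\to A$. In particular $B(\EE^k)=\BB(L_k)$. The sections of $\EE^k|_{mP}$ form $A^+/z^mA^+$, and those of $\EE^{k+1}|_D$ form $Q_k$. Use the generator $\ee(A^+/z^mA^+)$ and a generator $p$ of $\Ber Q_k$. The first sequence then gives the change of lattice in the definition of $\BB(L_k)$. Since $sz^mA^+=A^+$, the second gives $b\mapsto s_*b\cdot p$. Thus $B_k(s)$ becomes $\delta_{s,p}$.

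In passing from $k$ to $k+1$, local isomorphisms preserve $\ee$ and send $p$ to $tp$, where $t$ generates $\EE$ along $D$. This is the map $\Theta$, so $\mu=\delta_0^2\otimes\delta_1^{-1}\otimes\delta_2^{-1}$.
\end{proof}

\section{Maximality of the symmetry group}

We first determine the infinitesimal symmetries of the loci by testing them on sufficiently general planes. In this section $g$ denotes a power of $z$. A graded subspace of $A_\CC$ is \emph{$g$-isotropic} if $\oint guv$ vanishes on it.

\begin{lemma}\label{generic}
Every finite-dimensional $g$-isotropic subspace of $A_\CC$ is contained in a plane $L\in\Gr(\CC)$ such that $gL=L^\perp$ and $\{a\in A_\CC: aL\subset L\}=\CC$.
\end{lemma}

\begin{proof}
Choose $y_1,y_2,\ldots\in\CC[\![z^2]\!]$ algebraically independent over $\CC(z)$. Let $W_0$ be the span of the series $z^{-n}+y_n$ for $n\ge1$. Linearly independent elements of $W_0$ are algebraically independent, and $W_0^\circ\supset z^{-2}\CC[z^{-2}]$.

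Write the given subspace as $U\oplus\zeta U'$. Put
\[
W=U+\{w\in W_0:\res(gwU')=0\},\qquad L=W\oplus\zeta g^{-1}W^\circ.
\]
Then $L$ contains $U\oplus\zeta U'$, and $gL=L^\perp$. Since $W$ is commensurable with $W_0$, no subfield of $\CC\lz$ of finite transcendence degree over $\CC$ contains an infinite-dimensional subspace of $W$.

Suppose that $(a+b\zeta)L\subset L$ with $a,b\in\CC\lz$. Then $aW\subset W$ and $gbW\subset W^\circ$. If $a\notin\CC$ and $0\ne w\in W$, then $\CC[a]w$ is an infinite-dimensional subspace of $W\cap\CC(a,w)$, which is impossible. If $b\ne0$, then $gbW$ has finite codimension in $W^\circ$, both being points of the classical Grassmannian. So $gbW$ contains a subspace of finite codimension in $z^{-2}\CC[z^{-2}]$. Then $W\cap\CC(z,b)$ is infinite-dimensional, which is again impossible.
\end{proof}

Let $\mathfrak g(R)$ be the set of operators $a+D$ on $A_R$, where $a$ is an even series and $D$ is an even continuous $R$-linear derivation. Let $\eps$ be even with $\eps^2=0$. For $X\in\mathfrak g(R)$ we have $1+\eps X\in G(R[\eps])$.

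\begin{prop}\label{infinitesimal}
Let $X$ be a continuous $R$-linear operator on $A_R$ such that $1+\eps X$ maps $\UU(\CC)$ into $\VV(R[\eps])$. Then $X\in\mathfrak g(R)$.
\end{prop}

\begin{proof}
Fix $g$, and for $u,v\in A_\CC$ put
\[
\beta(u,v)=\oint g\,\big(X(u)v+uX(v)\big)\in R.
\]
Take $L$ as in Lemma \ref{generic}, and let $L_\eps=(1+\eps X)L$. By \eqref{locus}, there is locally an element $g'+\eps h\in\Gamma(R[\eps])$ mapping $L_\eps$ into $L_\eps^\perp$. Modulo $\eps$, this says that $g'/g$ preserves $R\otimes L$. Apply an arbitrary $\CC$-linear functional $R\to\CC$ to the coefficients of $g'/g$. The result preserves $L$, so it is constant. Hence $g'/g$ is a unit of $R$, and we may assume $g'=g$. The coefficient of $\eps$ in the isotropy condition now reads $\beta(u,v)=-\oint huv$ for $u,v\in L$. We conclude:
\begin{equation}\label{factor}
\beta(u,v)=\beta(u',v')\quad\text{if $uv=u'v'$ and $u,v,u',v'$ lie in a $g$-isotropic subspace.}
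\end{equation}

We claim that $\beta(u,v)=\beta(1,uv)$ for all homogeneous $u,v\in\CC[z^{\pm1}][\zeta]$. If $u,v$ are both even, this follows from \eqref{factor}. If they are both odd, apply \eqref{factor} with $u'=v'=0$. Let $u$ be even and $v$ odd, and suppose first that $\oint guv=0$. For large $c$, the elements $u,v,z^c,z^{-c}uv$ span a $g$-isotropic subspace, and so do $1,uv,z^c,z^{-c}uv$. Therefore
\[
\beta(u,v)=\beta(z^c,z^{-c}uv)=\beta(1,uv).
\]
Consider the matrix of $\beta(u,v)-\beta(1,uv)$ in the bases $u_a=z^a$ and $v_a=g^{-1}z^{-1-a}\zeta$, which are dual under $\oint guv$. By what we have just proved, it is diagonal. The pairs $(u_a+u_b,v_a-v_b)$ show that its diagonal entries are equal. The entry with $a=0$ is zero, so the claim follows.

Put
\[
E(u,v)=X(u)v+uX(v)-X(1)uv-X(uv).
\]
The claim says that $\oint gE(u,v)=0$ for every power $g$ of $z$. Hence $E(u,v)\in R\lz$ for all $u,v\in\CC[z^{\pm1}][\zeta]$. Expanding the definition gives
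\[
\zeta E(v,w)=E(\zeta v,w)-E(\zeta,vw)+E(\zeta,v)w.
\]
For even $w$, the right side lies in $R\lz$ and the left side in $\zeta R\lz$. So $E(v,w)=E(w,v)=0$. If $v$ and $w$ are both odd, then $E(v,w)\in\zeta A_R\cap R\lz=0$. By linearity and continuity, $E=0$ on $A_R$. This means that $X-X(1)$ is a derivation.
\end{proof}

\begin{theorem}\label{maximal}
For any $R$ and any $T\in\GL(R)$, the following are equivalent:
\begin{enumerate}
\item $T\in G(R)$;
\item $T\,\UU(R')=\UU(R')$ for every $R$-algebra $R'$;
\item $T\,\VV(R')=\VV(R')$ for every $R$-algebra $R'$.
\end{enumerate}
In particular, $M$ is invariant under every linear symmetry of either locus.
\end{theorem}

\begin{proof}
Proposition \ref{stable} shows that (1) implies (2) and (3). Assume (2) or (3). For $X\in\mathfrak g(R)$, the operator $1+\eps TXT^{-1}$ preserves the locus in question, so $TXT^{-1}\in\mathfrak g(R)$ by Proposition \ref{infinitesimal}. The same holds for $T^{-1}$. Thus $T$ normalizes $\mathfrak g(R)$.

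The even multiplication operators are exactly the $X\in\mathfrak g(R)$ with $X\circ\mathfrak g(R)\subset\mathfrak g(R)$. They clearly have this property. Conversely, let $X=a+D$ and suppose that $X\partial_z\in\mathfrak g(R)$. Then
\[
[X\partial_z,z]=a+D+D(z)\partial_z
\]
is a multiplication operator, so $D+D(z)\partial_z=0$. Applying this to $z$ gives $D(z)=0$, and hence $D=0$.

So $T$ normalizes the even multiplication operators. The same argument over $R[\alpha]$, with $\alpha$ odd, shows that it normalizes all of $A_R$. Write $TaT^{-1}=\phi(a)$, where $\phi$ is an $R$-algebra automorphism of $A_R$. Then $T(a)=T(1)\phi(a)$. Surjectivity of $T$ gives $T(1)\in\Gamma(R)$, and $\phi=T(1)^{-1}T$ is a homeomorphism. Thus $T\in G(R)$.
\end{proof}

\section{Uniqueness of the extended form}

Let $\LGr\subset\UU$ be the superscheme of planes of virtual dimension $0|0$ with $L=L^\perp$.

\begin{lemma}\label{lagrangian}
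Every function on $\LGr\times\Spec R$ comes from $R$.
\end{lemma}

\begin{proof}
Let $S\subset\ZZ$ be obtained from $\ZZ_{<0}$ by adding and removing the same finite number of elements. Let $L_S$ be spanned by the $z^a$ with $a\in S$ and the $\zeta z^{-1-a}$ with $a\notin S$. Let $K_S$ be the closed span of the remaining monomials. Both subspaces are isotropic. So the graph of a map $L_S\to K_S$ lies in $\LGr$ exactly when its matrix satisfies a linear symmetry condition. These graphs form an open chart, which is an affine superspace with matrix entries as coordinates.

The points of $\LGr$ over a field are the planes $W\oplus\zeta W^\circ$. Hence the charts cover $\LGr$ and any two of them meet, as they do in a component of the classical Grassmannian.

For $a\in\ZZ$, let $\mathbb G_m$ act by $z^a\mapsto tz^a$ and $\zeta z^{-1-a}\mapsto t^{-1}\zeta z^{-1-a}$, fixing the other monomials. This action preserves the pairing and each chart. It scales the coordinates by nonpositive powers of $t$ if $a\in S$, and by nonnegative powers if $a\notin S$. If $F$ is a global function, then $F(tL)$ is a polynomial in $t^{-1}$ on charts of the first kind and a polynomial in $t$ on charts of the second kind. Both kinds occur, and restriction from a chart to its intersection with another chart is injective. So $F$ is invariant under each of these actions.

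On a fixed chart, each coordinate has nonzero weight for some $a$, and for fixed $a$ the weights cannot cancel. An invariant polynomial is therefore constant.
\end{proof}

\begin{theorem}\label{unique}
Let $M'$ be a section of $\MM$ over the part of $\UU$, or of $\VV$, of a fixed virtual dimension. There is a constant $c\in\CC$ such that $M'(L)=cM(L)$ for every $R$-point $L$ with $R$ noetherian. In particular, on noetherian bases, $M$ is the only extension of Schwarz's form to $\VV$.
\end{theorem}

\begin{proof}
We show that the function $F=M'/M$ is constant. Multiplication by $z$ and the automorphism $\zeta\mapsto z\zeta$ lie in $G(\CC)$. They shift virtual dimensions by $1|1$ and $0|1$, so we may assume that the virtual dimension is $0|0$. Put $c=F(A^-_\CC)$.

By Krull's intersection theorem, we may assume that $R$ is local Artinian, with maximal ideal $\mathfrak m$. Choose a coefficient field containing $\CC$ and extend scalars to its algebraic closure. Then $R$ is finite-dimensional over an algebraically closed field. The rest of the argument is the same over any such field, so we denote it by $\CC$.

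\emph{Step 1: Schwarz's locus.} Let $\Gamma^0\subset\Gamma$ be the subgroup of series of order zero. If $gL=L^\perp$ and $L$ has virtual dimension $0|0$, then $g\in\Gamma^0(R)$. So $g$ has a square root in $\Gamma^0(R)$, and $g^{1/2}L\in\LGr(R)$. By Lemma \ref{lagrangian}, the value
\[
\Phi(f)=F(fL'),\qquad f\in\Gamma^0,\quad L'\in\LGr,
\]
does not depend on $L'$. It remains to prove that $\Phi=c$.

For $w\in z^{-1}+\CC\pz$, the plane $L_w=\sqrt{-w'}\,\CC[w][\zeta]$ is complementary to $A^+$. It is isotropic because $\res(w^kw')=0$ for $k\ge0$. So $L_w\in\LGr(\CC)$. Let $r\in\mathfrak m$ and $u\in\CC[w][\zeta]$ have the same parity. Then $\exp(ru)$ preserves $L_w$, and taking $L'=L_w$ gives $\Phi(f\exp(ru))=\Phi(f)$.

The spaces $\CC[w][\zeta]$ span $A_\CC$, since they contain $\CC[z^{-1}][\zeta]$ and every power series is a difference of two series $w$. Hence the elements $\exp(ru)$ generate the kernel of $\Gamma^0(R)\to\Gamma^0(\CC)$. So $\Phi(f)=\Phi(\bar f)$, where $\bar f\in\CC\pz^\times$ is the reduction of $f$. Up to a scalar, $\bar f=1+zq$ with $q\in\CC\pz$. Applying the same conclusion to the rings $\CC[t]/t^N$, we see that the polynomial $\Phi(1+tzq)\in\CC[t]$ is congruent to $c$ modulo every power of $t$. Thus $\Phi(\bar f)=c$.

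\emph{Step 2: the enlarged locus.} Let $L\in\VV(R)$, with twist $I$ and ring $O=O_L$. Let $\bar O\subset\CC\lz$ be the image of $O$ modulo $\mathfrak m$. The kernel of $O\to\bar O$ is nilpotent. If $\bar O=\CC$, then $O$ is local, $I$ is principal, and $L\in\UU(R)$.

Otherwise we use the classical spectral curve construction; compare \cite{Mu,SW}. Since $\bar O$ preserves a point of $\Gr(\CC)$, we have $\bar O\cap\CC\pz=\CC$. Comparing leading terms shows that $\bar O$ is finite over $\CC[x]$ for any nonconstant $x\in\bar O$. Complete $\Spec\bar O$ to an integral projective curve $C$ by adding smooth points. The valuation of $\CC\lz$ determines one added point $\infty$. There is no other, since Riemann-Roch would then give a nonconstant element of $\bar O$ regular at $\infty$. Therefore
\[
\Pic O=\Pic\bar O=\Pic^0C.
\]
The last group is a smooth connected commutative algebraic group, so it is divisible. Choose $\xi\in\Pic^0C$ with $2\xi=[I]$, and an affine open subset $\Spec B\subset\Pic^0C$ containing $0$ and $\xi$.

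Take the Poincar\'e bundle on $C\times\Spec B$, trivialized along $\infty$. It is then trivial over $B\pz$. Its restriction to $C\setminus\infty$ lifts to an invertible $O\otimes B$-module $J$, and the trivialization over $B\lz$ lifts to the even part of $A_{R\otimes B}$. Both lifts exist because the relevant kernels are nilpotent. We obtain maps from $J$ and $J^{-1}$ to $A_{R\otimes B}$, compatible with their pairing. The Poincar\'e bundle and its inverse have sections with poles of any sufficiently large exact order along $\infty$. As in Proposition \ref{large}, it follows that the images of $J^{\pm1}$ are generated by elements of $\Gamma$. So they generate twists, and
\[
(JL)^\perp=J^{-1}L^\perp=(J^{-2}I)\,JL.
\]
Hence $JL\in\VV(R\otimes B)$. The fiber of $J$ at $0$ is free. After multiplying the trivialization by an element of $\Gamma(R)$, the fiber of $JL$ at $0$ is $L$.

On each infinitesimal neighborhood of $\xi$, the module $J^{-2}\otimes I$ is free, because it is free modulo a nilpotent ideal. There $JL$ is a point of $\UU$. By Step 1, $F(JL)-c\in R\otimes B$ vanishes to infinite order at $\xi$. Since $B$ is a noetherian domain, it is zero. Evaluating at $0$ gives $F(L)=c$.
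\end{proof}

\section{An obstruction to further extension}

One might hope to extend $L\mapsto L_3$ and $M$ to the whole Grassmannian, or to obtain $M$ by restriction from a subsuperscheme of $\Gr\times\Gr$. Neither is possible.

\begin{theorem}\label{noext}
Let $Z\subset\Gr\times\Gr$ be a locally closed subsuperscheme containing $(L,L_3)$ for every point $L$ of $\UU$, over every $R$. Then no section of $\MM|_Z$ restricts to Schwarz's form on $\UU$. In particular, the map $L\mapsto L_3$ and the form $M$ cannot both be extended to a locally closed subsuperscheme of $\Gr$ containing $\UU$.
\end{theorem}

\begin{proof}
We construct an algebraic curve whose formal germ lies in $\UU$ and along which $M$ is transcendental. It comes from a Baker function for the first KP flow; compare \cite{SW}. Put $a(x)=3x^2$ and
\[
w_n(x)=(\partial_x+z^{-1})^n\big(z^{-1}+a(x)\big),\qquad n\ge0.
\]
This is a monic polynomial of degree $n+1$ in $z^{-1}$. So the $\CC[x]$-span $W_x$ of the $w_n$ is complementary to $\CC[x]\pz$. For nilpotent $t$, Taylor's formula gives
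\[
\exp(t/z)\,w_n(x+t)=\sum_k\frac{t^k}{k!}\,w_{n+k}(x),
\]
whence $W_{x+t}=\exp(-t/z)W_x$. The planes $L(x,y)=W_x\oplus\zeta W_y^\circ$ therefore satisfy
\[
L(x,y)^\perp=L(y,x),\qquad\exp(-t/z)L(x,y)=L(x+t,y-t).
\]
Each is complementary to $A^+$. Let $\sigma(x,y)$ be the generator of $\BB(L(x,y))$ given by the empty basis of $L(x,y)\cap A^+$.

We compute the action of $f=1-\eps z^{-1}$ on $\sigma$. The bundle $L(x+\eps,y-\eps)\cap z^{-1}A^+$ has a basis
\[
v\equiv z^{-1}+a(x+\eps),\qquad v'\equiv\zeta\big(z^{-1}-a(y-\eps)\big)\pmod{zA^+},
\]
where the second formula follows by pairing with $w_0$. We have $\sigma(x+\eps,y-\eps)=[v,v']$. The lattice $fA^+$ contains $zA^+$ and $1-\eps z^{-1}$. Modulo $fA^+$ we get $v\equiv(1+\eps a(x))z^{-1}$ and $v'\equiv(1-\eps a(y))\zeta z^{-1}$. Hence
\[
f_*\sigma(x,y)=\big(1-\eps a(x)-\eps a(y)\big)\,\sigma(x+\eps,y-\eps).
\]
Define $\rho(t)\in\CC[y][\![t]\!]$ by $\exp(-t/z)_*\sigma(0,y)=\rho(t)\,\sigma(t,y-t)$. The last formula gives $\rho'/\rho=-a(t)-a(y-t)$, so
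\[
\rho(t)=\exp\big(-t^3-y^3+(y-t)^3\big).
\]

Now consider the morphism
\[
\mathbb A^1\to\Gr\times\Gr,\qquad y\mapsto\big(L(0,y),L(3y,-2y)\big).
\]
The generators $\sigma$ trivialize the pullback of $\MM$ over $\mathbb A^1$. Over $\CC[y]/y^N$, the plane $L=L(0,y)$ lies in $\UU$, with $g=\exp(-y/z)$ and $L_3=L(3y,-2y)$. In this trivialization,
\[
M(L)=\frac{\rho(y)^3}{\rho(3y)}=\exp(-6y^3+36y^3)=\exp(30y^3)\pmod{y^N}.
\]
The preimage of $Z$ is a locally closed subscheme of $\mathbb A^1$ containing every infinitesimal neighborhood of $0$. So it contains an open neighborhood of $0$. A section of $\MM|_Z$ extending $M$ would give a rational function of $y$ with Taylor series $\exp(30y^3)$, and there is none.

For the last assertion, take $Z$ to be the graph of the extended map.
\end{proof}

\end{document}
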